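\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\rcal}{\mathcal{R}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\RTTC}{\mathrm{RTTC}}
\newcommand{\axiom}[1]{\smallskip\noindent\textbf{#1}}

\title{A Uniqueness Theorem for Shapley-Scarf Markets\\ with Identical Houses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

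\begin{abstract}
With strict preferences, top trading cycles (TTC) is the only individually rational, efficient, and strategy-proof way to exchange houses. When some houses are identical, the known characterizations of TTC fail. We restore uniqueness by allowing lotteries. TTC with random tie-breaking is the only random mechanism that is individually rational, efficient, monotone, and boundedly invariant, and that treats equal agents equally. Consequently, all individually rational, efficient, group strategy-proof, and boundedly invariant deterministic mechanisms give the same lottery once owners of identical houses are assigned their roles at random. Each of them selects a TTC allocation at every preference profile. Bounded invariance cannot be dropped: an example with eight agents shows that Bade's equivalence theorem for house allocation does not extend to markets with endowments.
\end{abstract}

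\section{Introduction}

Students exchange dormitory rooms, pupils transfer between schools, and employees trade postings. In each case a participant brings one indivisible object, may keep it if she wishes, and cannot pay for a better one. \citet{SS74} introduced the model of such markets, together with Gale's \emph{top trading cycles} (TTC) algorithm. The main argument for using TTC is the theorem of \citet{Ma94}: if preferences are strict, no other mechanism is individually rational, Pareto efficient, and strategy-proof.

In these applications, however, many objects are copies of one another. \citet{ST26} study this situation under the name \emph{objective indifferences}. They show that TTC remains efficient and group strategy-proof however the ties between copies are broken. The designer then has many TTC mechanisms to choose from, and perhaps other mechanisms as well. Sandholtz and Tai leave an axiomatic characterization as an open problem, and \citet{Klaus26} shows that the obvious attempts do not work. She constructs a mechanism that is individually rational, efficient, group strategy-proof, non-bossy, and consistent, yet is not TTC for any fixed tie-breaking. So neither Ma's theorem nor the characterization of \citet{Ehlers14} for weak preferences carries over.

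How much freedom does the designer really have? Some is unavoidable. If two owners of identical rooms both want the one room offered in return, a deterministic mechanism has to favor one of them. We identify conditions under which choosing whom to favor among owners of identical houses is the \emph{only} freedom.

Our main result characterizes TTC with uniformly random tie-breaking, in every market with objective indifferences. It is the only random mechanism that satisfies individual rationality, Pareto efficiency, equal treatment of equals, monotonicity, and bounded invariance. Monotonicity is the extension of group strategy-proofness to lotteries introduced by \citet{Basteck25}. Bounded invariance, which adapts an axiom of \citet{BH12}, says that the way an agent ranks her lower choices has no effect on who receives her higher choices. The five axioms are independent.

The characterization gives an equivalence theorem for deterministic mechanisms. Take any mechanism that is individually rational, efficient, group strategy-proof, and boundedly invariant, and let owners of identical houses draw their roles in it at random. At every preference profile, the resulting lottery is exactly that of TTC with random tie-breaking. The class includes TTC with any fixed tie-breaking, even if each agent breaks ties differently, and it includes Klaus's mechanism. A designer who must treat equal agents equally therefore gains nothing by choosing among these mechanisms. In particular, one lottery for the whole market and a separate lottery for each agent give the same distribution of allocations.

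One might expect bounded invariance to be superfluous. When there are no endowments, \citet{Bade20} shows that randomizing the roles in \emph{any} efficient and group strategy-proof mechanism gives random serial dictatorship. Our second result is that the analogous statement for markets with endowments is false. We construct an individually rational, efficient, and group strategy-proof mechanism which, after roles are randomized, gives some agent her first choice with certainty at a profile where TTC with random tie-breaking gives it with probability $8/9$.

The work closest to ours is \citet{Basteck25}. In house allocation without endowments, and allowing for copies, he characterizes random serial dictatorship by efficiency, equal treatment of equals, and monotonicity. We use his versions of these axioms, and also his starting point that the probability of an allocation depends only on the upper contour sets at that allocation. His proof moves toward profiles at which the relevant agents have the same preferences, and then applies equal treatment. Agents with the same preferences but different endowments are not equals, and our counterexample shows that this obstacle is real. Our proof instead rests on a M\"obius inversion of the kind used in the theory of random utility \citep{BM60,Falmagne78}.

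Equivalences between particular trading procedures and serial dictatorships go back to \citet{Knuth96} and \citet{AS98}. They were extended by \citet{SU05}, \citet{PS11}, and \citet{Carroll14}. With endowments and copies the common lottery is in general not a serial dictatorship, and our theorem applies to every mechanism satisfying the axioms, however it is computed. A separate literature constructs efficient and strategy-proof mechanisms for general indifferences \citep{AM11,JM12,Kawase26}; we consider only identical houses.

Section~\ref{sec:model} gives the model and the axioms. Section~\ref{sec:ttc} defines TTC with random tie-breaking. Section~\ref{sec:results} states the results, and Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{app:proofs}.

\section{Model}\label{sec:model}

There is a finite set of agents $N=\{1,\dots,n\}$ and a finite set of house \textbf{types} $T$. Agent $i$ owns one house, whose type is $w_i\in T$, and every type has at least one owner. Two agents are \textbf{peers} if they own the same type.

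Agents are indifferent between houses of the same type and rank different types strictly. Thus a preference $R_i$ is a linear order on $T$, with strict part $P_i$. The set of all such orders is $\rcal$; this is the objective indifferences domain of \citet{ST26}. We write
\[
U(t,R_i)=\{s\in T: s\,P_i\,t\}
\]
for the strict upper contour set at $t$. Two preferences \textbf{share the top} $V\subseteq T$ if both rank the types in $V$ above all other types, and they order $V$ in the same way.

Since only types matter for welfare, we do not record which copy an agent receives. An \textbf{allocation} is a vector $x\in T^N$ in which each type appears as many times as it does in $w$. The set of allocations is $X$, and $x^{-1}(t)$ is the set of agents who receive type $t$. Throughout, $(N,T,w)$ is arbitrary but fixed.

\subsection{Deterministic mechanisms}

A \textbf{mechanism} is a function $f:\rcal^n\to X$. We use four axioms.

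\axiom{Individual rationality (IR).} For all $R$ and $i$, $f_i(R)\,R_i\,w_i$.

\axiom{Pareto efficiency (PE).} For all $R$, no allocation $y\neq f(R)$ has $y_i\,R_i\,f_i(R)$ for every $i$.

\axiom{Group strategy-proofness (GSP).} There are no $R$, $Q\subseteq N$, and $R'=(R'_Q,R_{-Q})$ such that $f_i(R')\,R_i\,f_i(R)$ for every $i\in Q$, strictly for at least one.

\axiom{Bounded invariance (BI).} If $R_i$ and $R_i'$ share the top $V$, then for every $R_{-i}$ and every $t\in V$, the same agents receive $t$ at $(R_i,R_{-i})$ and at $(R_i',R_{-i})$.

\smallskip
BI prevents an agent who is turned away from a type from deciding, through her fallback choices, who gets it. It excludes influence like that of the brokers of \citet{PU17}. When there are only two types it holds automatically, since distinct preferences then share only the empty top.

Call $R'$ a \textbf{monotonic transformation} of $R$ at $x$ if $U(x_i,R_i')\subseteq U(x_i,R_i)$ for every $i$. A mechanism $f$ is \textbf{monotone} if $f(R')=f(R)$ whenever $R'$ is a monotonic transformation of $R$ at $f(R)$. The following equivalence is well known (see, e.g., \citealp{Takamiya01}). We include its short proof.

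\begin{lem}\label{lem:mon}
A mechanism is GSP if and only if it is monotone.
\end{lem}

\subsection{Random mechanisms}

A \textbf{random mechanism} $\varphi$ assigns to each profile $R$ a probability distribution $\varphi(R)$ on $X$. We write $\varphi_x(R)$ for the probability of $x$. We call $\varphi$ IR or PE if every allocation chosen with positive probability is individually rational or Pareto efficient, respectively. The other axioms are as follows.

\axiom{Equal treatment of equals (ETE).} If $i$ and $j$ are peers and $R_i=R_j$, then two allocations that differ by exchanging the assignments of $i$ and $j$ have the same probability under $\varphi(R)$.

\axiom{Monotonicity (MON).} If $R'$ is a monotonic transformation of $R$ at $x$, then $\varphi_x(R')\geq\varphi_x(R)$.

\axiom{Bounded invariance (BI).} If $R_i$ and $R_i'$ share the top $V$, then for every $R_{-i}$ the list $(x^{-1}(t))_{t\in V}$ has the same distribution under $\varphi(R_i,R_{-i})$ and $\varphi(R_i',R_{-i})$.

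\smallskip
For deterministic mechanisms, MON is GSP and the two definitions of BI agree.\footnote{\citet{BH12} work with matrices of assignment probabilities, so their axiom constrains the probability that a given agent receives a given object. Our outcomes are lotteries over allocations, and we constrain the joint distribution. For deterministic mechanisms there is no difference.} IR, PE, MON, and BI are all preserved by taking lotteries over mechanisms.

There is a standard way to make a deterministic mechanism fair. Let $G$ be the group of permutations $\pi$ of $N$ such that $w_{\pi(i)}=w_i$ for all $i$. For $\pi\in G$, let $f^\pi$ be the mechanism in which agent $\pi(i)$ plays the role that $i$ has in $f$:
\[
f^{\pi}_{\pi(i)}(R)=f_i(R_{\pi(1)},\dots,R_{\pi(n)}).
\]

\begin{defn}
The \textbf{symmetrization} $\bar f$ of $f$ is the random mechanism that draws $\pi$ uniformly from $G$ and selects $f^\pi(R)$.
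\end{defn}

\noindent Only peers exchange roles, so symmetrization leaves everyone's endowment as it was.

\section{Top trading cycles with random tie-breaking}\label{sec:ttc}

A \textbf{tie-breaking profile} $\succ=(\succ_1,\dots,\succ_n)$ gives each agent a linear order on $N$. It is \textbf{common} if all the orders are the same. The mechanism $\TTC_\succ$ repeats the following two steps until no agent remains.
\begin{enumerate}
\item Each remaining agent $i$ finds her favorite type among those owned by remaining agents. She points to the $\succ_i$-first remaining owner of that type.
\item Some cycle is chosen. Each of its members receives the house of the agent she points to, and leaves.
\end{enumerate}
This is Gale's algorithm applied to tie-broken preferences. As usual, the result does not depend on which cycle is chosen at each step.

\begin{defn}
\textbf{TTC with random tie-breaking} ($\RTTC$) draws one order on $N$ uniformly at random, uses it as a common tie-breaking profile $\succ$, and selects $\TTC_\succ(R)$.
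\end{defn}

\noindent In other words, the owners of each type form a queue in random order, and everyone who wants that type points to the head of its queue.

\begin{prop}\label{prop:ttc}
Every $\TTC_\succ$ is IR, PE, GSP, and BI. The random mechanism $\RTTC$ satisfies IR, PE, ETE, MON, and BI.
\end{prop}
\begin{proof}
Appendix~\ref{app:prelim}.
\end{proof}

\begin{example}\label{ex:small}
There are four agents and three types. Each preference is listed down to the agent's own type.
\begin{center}
\begin{tabular}{l|cccc}
Agent & 1 & 2 & 3 & 4\\ \hline
Owns & $A$ & $A$ & $B$ & $C$\\
First choice & $B$ & $C$ & $A$ & $B$\\
Second choice & $A$ & $A$ & $B$ & $C$
\end{tabular}
\end{center}
Two trades compete for the house of agent 3. If 1 precedes 2 in the queue for $A$, then 1 and 3 swap, giving $x=(B,A,A,C)$. Otherwise 2, 4, and 3 trade in a cycle, giving $y=(A,C,A,B)$. So $\RTTC$ selects each with probability $1/2$.

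Both allocations are individually rational and efficient. No two agents have the same preferences, so ETE places no restriction on this profile by itself. A designer might reasonably want to favor $y$, in which more agents trade. We will see that the axioms together do not allow it.
\end{example}

\section{Results}\label{sec:results}

We first characterize $\RTTC$. We then apply the characterization to deterministic mechanisms, and finally show what happens without bounded invariance.

\subsection{Characterization}

\begin{thm}\label{thm:main}
A random mechanism satisfies IR, PE, ETE, MON, and BI if and only if it is $\RTTC$.
\end{thm}
\begin{proof}
Appendix~\ref{app:main}.
\end{proof}

The theorem determines the probability of every allocation at every profile. It does not assume that the mechanism is a lottery over well-behaved deterministic mechanisms.

Here is an outline of the argument. By MON, the probability of an allocation is a function of what each agent receives and what she would prefer. After a linear change of variables, it is expressed in terms of statements of the form ``once the types in $W$ are gone, agent $i$ picks $t$.'' We compare two mechanisms that satisfy the axioms, admitting one set $W$ at a time and starting from the smallest. BI allows us to treat an agent who waits beyond the sets admitted so far as if she kept her own house. When a new set $W$ is admitted, efficiency implies that some type $z\notin W$ has no owner who waits in this way, since otherwise the waiting agents could trade. We then direct every agent to $z$ once $W$ is gone. What is left undetermined is which of several peers get $z$, and ETE settles that.

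The proof uses efficiency only to rule out profitable trades among agents who keep their own type. So PE may be replaced in Theorem~\ref{thm:main} by this weaker requirement. It may also be replaced by the requirement that the mechanism select from the \emph{weak core}, the set of allocations at which no coalition can make all its members strictly better off using only its own houses.

\subsection{Equivalence of deterministic mechanisms}

\begin{cor}\label{cor:equiv}
If a deterministic mechanism $f$ is IR, PE, GSP, and BI, then $\bar f=\RTTC$.
\end{cor}
\begin{proof}
Appendix~\ref{app:main}.
\end{proof}

This is the sense in which Ma's uniqueness survives identical houses: there are many mechanisms, but they have a single symmetrization.\footnote{If every type has one house, then $G$ is trivial and Corollary~\ref{cor:equiv} says that $f$ is TTC. In that case Ma's theorem is stronger, since it needs only individual strategy-proofness and does not need BI.} The mechanism of \citet{Klaus26} has two types, so it satisfies BI, and its difference from TTC disappears when roles are drawn at random.

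By Proposition~\ref{prop:ttc}, the corollary applies to every $\TTC_\succ$. Hence any lottery over tie-breaking profiles whose distribution is unchanged by relabeling peers yields $\RTTC$. This includes drawing each agent's order independently and uniformly.

Some familiar equivalences are special cases. To allocate unowned objects to equally many students, give all students a dummy type that they rank last. Let each object be owned by a dummy agent whose first choice is that type. A common random order then produces random serial dictatorship. Giving each dummy agent a different student at the top of her order, at random, produces the core from random endowments \citep{Knuth96,AS98}. Drawing an independent order for each type of object produces TTC with multiple lotteries \citep{PS11}.

Corollary~\ref{cor:equiv} also restricts $f$ itself, before any randomization.

\begin{cor}\label{cor:point}
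Let $f$ be IR, PE, GSP, and BI.
\begin{enumerate}
\item For every $R$ there is a common tie-breaking profile $\succ$ such that $f(R)=\TTC_\succ(R)$.
\item Suppose $R$ is drawn from a distribution that is unchanged by relabeling peers. Then the multiset of triples $\{(w_i,R_i,f_i(R)):i\in N\}$ has the same distribution as under $\RTTC$.
\end{enumerate}
\end{cor}
\begin{proof}
Appendix~\ref{app:main}.
\end{proof}

\citet[Theorem~1 and Proposition~1]{ST26} show that $\TTC_\succ(R)$ is always in the weak core, and is in the core whenever the core is non-empty. By part 1, every mechanism satisfying the four axioms has both properties. By part 2, if peers are alike ex ante, all these mechanisms have the same distribution of the number of trades, of the number of agents receiving their $k$th choice, and of any other statistic that ignores names.

\subsection{The role of bounded invariance}

Without endowments, the theorems of \citet{Bade20} and \citet{Basteck25} require no invariance axiom. With endowments, one is needed even for deterministic mechanisms.

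\begin{thm}\label{thm:counter}
There is a market with eight agents and three types, and an IR, PE, and GSP mechanism $f$ for it, such that $\bar f\neq\RTTC$. At some profile, one agent receives her first choice with probability $1$ under $\bar f$ and with probability $8/9$ under $\RTTC$.
\end{thm}
\begin{proof}
Appendix~\ref{app:counter}.
\end{proof}

Like \citet{Klaus26}, we obtain the mechanism by altering TTC on a small set of profiles. Her alteration moves a house between two peers. Ours has to move a house between owners of different types, in a way that randomizing roles does not undo.

\begin{example}\label{ex:counter}
Agents 1, 2, 3 own type $A$, agents 4, 5 own type $B$, and agents 6, 7, 8 own type $C$. Let $g=\TTC_\succ$, where ties between peers are broken in favor of the lower index, with three exceptions:
\[
5\succ_2 4,\qquad 7\succ_4 6\succ_4 8,\qquad 7\succ_5 8\succ_5 6.
\]
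Let $D$ be the set of profiles that meet all the conditions in the table below, and let $x^*$ be the allocation in its last row.
\begin{center}
\begin{tabular}{l|cccccccc}
Agent & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
Owns & $A$ & $A$ & $A$ & $B$ & $B$ & $C$ & $C$ & $C$\\
Condition & none & $B$ first & $C\,P_3\,A$ & $C$ first & $C$ first & $B$ first & $A$ first & $A$ first\\
$x^*$ & $A$ & $B$ & $C$ & $C$ & $C$ & $B$ & $A$ & $A$
\end{tabular}
\end{center}
Define $f(R)=x^*$ if $R\in D$, and $f(R)=g(R)$ otherwise.

To see how BI fails, take a profile in $D$ at which agents 1 and 3 both rank $B$ first. The houses of type $B$ go to agents 2 and 6. If agent 3 keeps $B$ first but now ranks $A$ above $C$, they go to agents 1 and 2. Agent 3 obtains $B$ in neither case, but her second choice decides who does.
\end{example}

The other axioms are needed too.

\begin{prop}\label{prop:indep}
If any one of the five axioms is omitted, Theorem~\ref{thm:main} fails in some market.
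\end{prop}
\begin{proof}
Appendix~\ref{app:counter}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Identical houses give the designer of an exchange many efficient and group strategy-proof mechanisms. Among those that are individually rational and boundedly invariant, the differences concern only which owners of identical houses are favored. If such owners must be treated equally, one lottery remains, and it can be implemented by running TTC with a single random order.

We have characterized the random mechanism, and the deterministic mechanisms only up to symmetrization. Our axioms do not separate TTC with fixed tie-breaking from the other members of its class. Two further questions remain open. The first is whether part 1 of Corollary~\ref{cor:point} holds without bounded invariance. The second is for which supplies of houses bounded invariance can be dropped from Corollary~\ref{cor:equiv}. It can when there are two types or when all houses are distinct, and it cannot when the supplies are three, two, and three.

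\appendix
\section{Proofs}\label{app:proofs}

\subsection{Preliminary results}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:mon}]
Let $f$ be GSP and let $x=f(R)$. It suffices to change one preference at a time. Suppose $U(x_i,R_i')\subseteq U(x_i,R_i)$, and let $y=f(R_i',R_{-i})$. Agent $i$ cannot manipulate at $R$, so $y_i\notin U(x_i,R_i)$, and hence $x_i\,R_i'\,y_i$. She cannot manipulate at $(R_i',R_{-i})$ either, so $y_i=x_i$. If $y_j\neq x_j$ for some $j$, then $\{i,j\}$ can manipulate at one of the two profiles. Thus $y=x$.

Conversely, let $f$ be monotone. Let $x=f(R)$ and $y=f(R'_Q,R_{-Q})$, with $y_i\,R_i\,x_i$ for all $i\in Q$. Form $R''$ from $R$ by moving $y_i$ to the top of $R_i$ for each $i\in Q$. Then $R''$ is a monotonic transformation of $R$ at $x$, and of $(R'_Q,R_{-Q})$ at $y$. So $x=f(R'')=y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ttc}]
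An agent's own house remains as long as she does, so $\TTC_\succ$ is IR. It is PE and GSP for every $\succ$ by \citet[Theorems~1 and~2]{ST26}.

For BI, suppose $R_i$ and $R_i'$ share the top $V$, and run the algorithm at both profiles. As long as a house with type in $V$ remains, every remaining agent points to the same agent in the two runs. We can therefore choose the same cycles until all such houses have been assigned.

As a lottery over these mechanisms, $\RTTC$ satisfies IR, PE, MON, and BI. If peers $i$ and $j$ have the same preferences, exchanging their places in the common order exchanges their assignments and changes nothing else. This gives ETE.
\end{proof}

\subsection{Characterization and equivalence}\label{app:main}

We encode a mechanism as a multilinear form, prove three lemmas about the form, and then show that the lemmas leave only one possibility. Until the proof of Theorem~\ref{thm:main}, fix a random mechanism $\varphi$ satisfying the five axioms.

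\paragraph{The form.}
Let $\wcal_i=\{W\subseteq T:w_i\notin W\}$. Let $E_i$ be the real vector space with basis
\[
e_i(t,W),\qquad W\in\wcal_i,\quad t\in T\setminus W.
\]
The vector $e_i(t,W)$ stands for ``$i$ receives $t$, and the types she prefers to it are those in $W$.'' Define a multilinear form $F$ on $E_1\times\dots\times E_n$ by
\[
F\big(e_1(x_1,W_1),\dots,e_n(x_n,W_n)\big)=
\begin{cases}
\varphi_x(R)&\text{if }x\in X,\\
0&\text{otherwise,}
\end{cases}
\]
where $R$ is any profile with $U(x_i,R_i)=W_i$ for all $i$. Two such profiles are monotonic transformations of each other at $x$, so $F$ is well defined by MON. By IR, $F$ determines $\varphi$.

Say that a vector in $E_i$ has \textbf{type} $t$ if it is a linear combination of the vectors $e_i(t,\cdot)$. By definition,
\begin{equation}\label{eq:feasible}
F\text{ vanishes on any list of vectors whose types do not form an allocation.}
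\end{equation}

For a preference $R_i$, put
\[
v_i(R_i)=\sum_{t:\ t\,R_i\,w_i}e_i\big(t,U(t,R_i)\big).
\]
Fix a profile $R$, a possibly empty set $S\subseteq N$, and types $t_j$ with $t_j\,R_j\,w_j$ for $j\in S$. Give each $j\in S$ the argument $e_j(t_j,U(t_j,R_j))$, and give every other agent the argument $v_j(R_j)$. Expanding and using IR, the value of $F$ is
\begin{equation}\label{eq:prob}
\Pr\nolimits_{x\sim\varphi(R)}\big[x_j=t_j\text{ for all }j\in S\big].
\end{equation}

\paragraph{A second basis.}
In the next three displays, $V$ ranges over the sets in $\wcal_i$ with $V\supseteq W$ and $t\notin V$. Define
\begin{equation}\label{eq:qdef}
q_i(t,W)=\sum_V(-1)^{|V\setminus W|}\,e_i(t,V).
\end{equation}
By M\"obius inversion,
\begin{equation}\label{eq:inverse}
e_i(t,W)=\sum_V q_i(t,V).
\end{equation}
So the vectors $q_i(t,W)$ are also a basis of $E_i$, and $q_i(t,W)$ has type $t$. A \textbf{difference at} $W$ is a vector $q_i(s,W)-q_i(t,W)$, where $W\in\wcal_i$ and $s,t\notin W$.

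\begin{lem}\label{lem:diff}
Every difference at $W$ is a linear combination of vectors $v_i(R_i)-v_i(R_i')$ in which $R_i$ and $R_i'$ share a top that contains $W$.
\end{lem}
\begin{proof}
Take $W\in\wcal_i$ and $t\notin W\cup\{w_i\}$. Let $R_i$ rank $W$ first, then $t$, then $w_i$. Let $R_i'$ rank $W$ first in the same order, and then $w_i$. Writing $\delta_i(t,W)=v_i(R_i)-v_i(R_i')$ and using \eqref{eq:inverse},
\[
\delta_i(t,W)=e_i(t,W)+e_i(w_i,W\cup\{t\})-e_i(w_i,W)=\sum_V\big[q_i(t,V)-q_i(w_i,V)\big].
\]
Inverting this relation expresses $q_i(t,W)-q_i(w_i,W)$ as a combination of the vectors $\delta_i(t,V)$ with $V\supseteq W$. Such differences span all the differences at $W$.
\end{proof}

\paragraph{Letters and words.}
A \textbf{complex} is a family $\kcal$ of proper subsets of $T$ that contains every subset of each of its members. The empty family is allowed. Agent $i$'s \textbf{$\kcal$-letters} are the vectors $q_i(t,W)$ with $W\in\kcal\cap\wcal_i$ and $t\notin W$, together with her \textbf{residual}
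\begin{equation}\label{eq:residual}
r_i^{\kcal}=\sum_{W\in\wcal_i\setminus\kcal}q_i(w_i,W)=e_i(w_i,\emptyset)-\sum_{W\in\wcal_i\cap\kcal}q_i(w_i,W).
\end{equation}
The residual has type $w_i$. It represents an agent who waits beyond the sets in $\kcal$ and keeps her own type. A \textbf{$\kcal$-word} is a list of $\kcal$-letters, one for each agent.

The next lemma is the only place where BI is used.

\begin{lem}\label{lem:vanish}
Let $\kcal$ be a complex and let $W\notin\kcal$. Suppose that the argument of some agent $i$ is a difference at $W$, and that every other argument is either a $\kcal$-letter or a difference at some set. Then the value of $F$ is zero.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:diff}, we may assume that $i$'s argument is $v_i(R_i)-v_i(R_i')$, where $R_i$ and $R_i'$ share a top $V\supseteq W$. Since $\kcal$ is a complex, $V\notin\kcal$. For $j\neq i$, let $L_j$ be the span of all vectors $v_j(R_j)$ and all vectors $e_j(t,\cdot)$ with $t\in V$.

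We check that $j$'s argument lies in $L_j$. Differences do, by Lemma~\ref{lem:diff}. Consider a letter $q_j(t,W')$ with $W'\in\kcal$. Since $V\notin\kcal$, we have $V\not\subseteq W'$, so there is some $s\in V\setminus W'$. Then $q_j(s,W')\in L_j$ by \eqref{eq:qdef}, and adding a difference gives $q_j(t,W')\in L_j$. Finally, $e_j(w_j,\emptyset)=v_j(R_j)$ for any $R_j$ that ranks $w_j$ first, so $r_j^{\kcal}\in L_j$ by \eqref{eq:residual}.

By multilinearity, we may now assume that there are a set $S\subseteq N\setminus\{i\}$ and preferences $R_{-i}$ as follows. Each $j\in S$ has the argument $e_j(t_j,U(t_j,R_j))$ for some $t_j\in V$, and each other $j\neq i$ has the argument $v_j(R_j)$. By \eqref{eq:prob}, the value of $F$ is the difference between the probabilities of the event $\{x_j=t_j\text{ for all }j\in S\}$ at $(R_i,R_{-i})$ and at $(R_i',R_{-i})$. This event depends only on who receives the types in $V$. By BI, the two probabilities are equal.
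\end{proof}

\begin{lem}\label{lem:swap}
Let $i$ and $j$ be peers who own type $a$. Consider a $\kcal$-word in which $i$ has the letter $q_i(z,W)$, with $z\neq a$, and $j$ has her residual. The value of $F$ is unchanged if instead $i$ has her residual and $j$ has $q_j(z,W)$.
\end{lem}
\begin{proof}
Write $M=T\setminus\{a\}$. If $M\in\kcal$, both residuals are zero. If the types of the first word do not form an allocation, neither do those of the second. In either case both values are zero, so assume that neither case holds.

Expand $r_j^{\kcal}$ into the vectors $q_j(a,V)$ with $V\in\wcal_j\setminus\kcal$. If $V\neq M$, choose $s\in M\setminus V$. By Lemma~\ref{lem:vanish}, replacing $q_j(a,V)$ by $q_j(s,V)$ does not change the value of $F$. After this replacement the types no longer form an allocation, so the value is zero by \eqref{eq:feasible}. Thus only $V=M$ contributes, and we may replace $r_j^{\kcal}$ by $q_j(a,M)=e_j(a,M)$. In the same way, in the second word we may replace $r_i^{\kcal}$ by $e_i(a,M)$.

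Now expand all the other letters in the basis $e$. It suffices to compare the arguments $e_i(z,V),e_j(a,M)$ with the arguments $e_i(a,M),e_j(z,V)$, where $a,z\notin V$ and the other agents have fixed basis vectors. Give both $i$ and $j$ one preference that ranks $V$ first, $z$ next, and $a$ last. Its upper contour sets at $z$ and $a$ are $V$ and $M$. The two values are therefore the probabilities, at a single profile, of two allocations that differ by exchanging the assignments of $i$ and $j$. They are equal by ETE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ttc}, $\RTTC$ satisfies the axioms. Take any two random mechanisms that satisfy them, and let $\Delta$ be the difference of their forms. Statement \eqref{eq:feasible} and Lemmas~\ref{lem:vanish} and~\ref{lem:swap} hold for both forms, and hence for $\Delta$.

We show by induction on $|\kcal|$ that $\Delta$ vanishes on all $\kcal$-words. This suffices: when $\kcal$ contains every proper subset of $T$, the letters include a basis of each $E_i$, so $\Delta=0$ and the mechanisms coincide.

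If $\kcal$ is the empty family, the only word is $(e_i(w_i,\emptyset))_{i\in N}$. Both forms equal $1$ there by IR.

Otherwise, let $W$ be an inclusion-maximal member of $\kcal$. Then $\kcal_0=\kcal\setminus\{W\}$ is a complex. Write $r_i$ for $r_i^{\kcal}$, and note that
\begin{equation}\label{eq:step}
r_i^{\kcal_0}=
\begin{cases}
r_i&\text{if }w_i\in W,\\
r_i+q_i(w_i,W)&\text{if }w_i\notin W.
\end{cases}
\end{equation}

\begin{claim}\label{cl:known}
$\Delta$ vanishes whenever each argument is a $\kcal_0$-letter or a difference at $W$.
\end{claim}

If no argument is a difference, this is the induction hypothesis. Otherwise it is Lemma~\ref{lem:vanish} applied to $\kcal_0$.

\smallskip
Suppose, for a contradiction, that $\Delta(m)\neq0$ for some $\kcal$-word $m$. Among such words, choose $m$ with as many residuals as possible.

\begin{claim}\label{cl:z}
There is a type $z\notin W$ such that no owner of $z$ has her residual in $m$.
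\end{claim}

One of the two forms is non-zero at $m$, and hence at some term of the expansion of $m$ in the basis $e$. This term describes an allocation that the corresponding mechanism selects with positive probability at some profile. By \eqref{eq:qdef} and \eqref{eq:residual}, $r_i$ is a combination of vectors $e_i(w_i,V)$ with $V\notin\kcal$. Since $W\in\kcal$, no such $V$ is contained in $W$. So every agent who has her residual in $m$ keeps her own type and prefers some type outside $W$.

Suppose that every type in the non-empty set $T\setminus W$ had such an owner. Choose one owner for each type, and draw an arrow from her type to a type in $T\setminus W$ that she prefers. The arrows contain a cycle, and the chosen owners on it would all gain by trading. This contradicts PE and proves the claim.

\smallskip
Fix such a $z$. Define two disjoint sets of agents:
\begin{align*}
J&=\{i: w_i\notin W,\text{ and $i$'s letter in $m$ is $r_i$ or $q_i(z,W)$}\},\\
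J'&=\{i:\text{$i$'s letter in $m$ is $q_i(t_i,W)$ for some $t_i\neq z$}\}.
\end{align*}
By \eqref{eq:step}, the letters of all other agents are $\kcal_0$-letters. Keep those letters, and give the agents in $J\cup J'$ the arguments
\[
r_i+q_i(z,W)\quad(i\in J),\qquad\qquad q_i(t_i,W)-q_i(z,W)\quad(i\in J').
\]
For $i\in J$, the new argument equals $r_i^{\kcal_0}+[q_i(z,W)-q_i(w_i,W)]$. So by Claim~\ref{cl:known} and multilinearity, $\Delta$ vanishes at the new list. Expanding the two-term arguments displayed above gives
\begin{equation}\label{eq:sum}
\sum_{m'}(-1)^{\beta(m')}\Delta(m')=0.
\end{equation}
Here $m'$ ranges over the $\kcal$-words obtained by choosing one of the two letters for each agent in $J\cup J'$, and $\beta(m')$ is the number of agents in $J'$ who have $q_i(z,W)$ in $m'$. The word $m$ is among them.

\begin{claim}\label{cl:equal}
Every non-zero term of \eqref{eq:sum} equals $\Delta(m)$.
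\end{claim}

Let $\Delta(m')\neq0$, and write $\beta=\beta(m')$. Let $k$ and $k'$ be the numbers of agents in $J$ who have $q_i(z,W)$ in $m$ and in $m'$, respectively. Let $\gamma$ be the number of owners of $z$ in $J$ who have their residual in $m'$.

By \eqref{eq:feasible}, the types of $m$ and of $m'$ both form allocations. The two words agree outside $J\cup J'$, so they have equally many letters of each type inside $J\cup J'$. Counting letters of type $z$, and using Claim~\ref{cl:z}, gives
\[
k=k'+\beta+\gamma.
\]
On the other hand, $m'$ has at most as many residuals as $m$, which means that $k'\geq k$. Hence $\beta=\gamma=0$. So the term has a positive sign, and $m'$ agrees with $m$ on $J'$ and on all owners of $z$.

Now fix a type $a\neq z$. Within $J$, the letters of type $a$ are exactly the residuals of owners of $a$. So equally many owners of $a$ in $J$ have their residual in $m$ and in $m'$, and all other owners of $a$ in $J$ have $q_i(z,W)$. It follows that $m'$ is obtained from $m$ by a sequence of the exchanges in Lemma~\ref{lem:swap}. Thus $\Delta(m')=\Delta(m)$, which proves the claim.

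\smallskip
By Claim~\ref{cl:equal}, the left side of \eqref{eq:sum} is a positive integer multiple of $\Delta(m)\neq0$. This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Each $f^\pi$ is IR, PE, GSP, and BI. By Lemma~\ref{lem:mon}, $\bar f$ satisfies IR, PE, MON, and BI. Let $\sigma$ be the transposition of two peers with the same preferences at $R$. Then $f^{\sigma\pi}(R)$ is $f^\pi(R)$ with their assignments exchanged. Since $\sigma\pi$ is uniform on $G$ when $\pi$ is, $\bar f$ satisfies ETE. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
The identity permutation belongs to $G$, so $f(R)$ has positive probability under $\bar f(R)=\RTTC(R)$. This proves part 1.

For part 2, the multiset produced by $f^\pi$ at $R$ is the multiset produced by $f$ at $(R_{\pi(1)},\dots,R_{\pi(n)})$. The two profiles have the same distribution. So the multiset has the same distribution under $f$ as under each $f^\pi$, and hence as under $\bar f=\RTTC$.
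\end{proof}

\subsection{The role of the axioms}\label{app:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $f$, $g$, $D$, and $x^*$ be as in Example~\ref{ex:counter}.

\medskip\noindent\emph{Step 1: $f$ is IR and PE.}
Only profiles in $D$ need checking. There, every agent other than 1 and 3 receives her first choice. Agent 1 keeps her own type, and agent 3 receives $C$, which she prefers to her own type. So $x^*$ is individually rational. In a Pareto improvement, only agents 1 and 3 could change types. They would have to swap, which would harm agent 3.

\medskip\noindent\emph{Step 2: the behavior of $g$ on $D$.}
There are three cases, according to agent 1's first choice.
\begin{enumerate}
\item[(A)] Agent 1 ranks $A$ first. The cycles $1\to1$, then $2\to5\to7\to2$, then $4\to6\to4$, and then $3\to8\to3$ can be executed in turn. The outcome is $x^*$.
\item[(B)] Agent 1 ranks $B$ first. The first cycle is $Z_1:1\to4\to7\to1$, and the second is $Z_2:2\to5\to8\to2$. Agents 3 and 6 remain. They swap if 6 prefers $A$ to $C$, and otherwise keep their houses.
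\item[(C)] Agent 1 ranks $C$ first. The first cycle is $Z_1:1\to6\to4\to7\to1$, and the second is $Z_2:2\to5\to8\to2$. Agent 3 keeps her house.
\end{enumerate}
In cases (B) and (C), the initial arrows include $2\to5\to7$, $8\to1$, and $6\to4$, while agent 3 points to 4 or 6. So following arrows from any agent leads into $Z_1$. After $Z_1$ leaves, all three types remain and nobody points to 3. In case (B), agent 6 then points to 5. So following arrows from any remaining agent leads into $Z_2$.

This has the following consequence.
\begin{quote}
$(*)$ In cases (B) and (C), if one member $j$ of $Z_1$ or $Z_2$ changes her preference, then $g$ gives her her new first choice.
\end{quote}
Indeed, if $j$ is in $Z_1$, following arrows from any agent reaches $j$, so her new arrow closes a cycle. If $j$ is in $Z_2$, execute $Z_1$ first and then argue in the same way.

\medskip\noindent\emph{Step 3: $f$ is GSP.}
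By Lemma~\ref{lem:mon}, it suffices to show that $f$ is monotone. Let $R'$ be a monotonic transformation of $R$ at $x=f(R)$.

Suppose first that $R\in D$, so that $x=x^*$. At $R'$, the agents other than 1 and 3 have the same first choices as at $R$, and agent 3 still prefers $C$ to $A$. Hence $R'\in D$ and $f(R')=x$.

Now suppose that $R\notin D$. Since $g$ is monotone, $x=g(R)=g(R')$. If $R'\notin D$, or if $R'$ falls under case (A), then $f(R')=g(R')=x$. We rule out cases (B) and (C) for $R'$ by showing that they would imply $R\in D$.

Let $j$ belong to one of the cycles $Z_1$ and $Z_2$ at $R'$, so that $x_j$ is her first choice at $R'$. The profile $(R_j,R'_{-j})$ is also a monotonic transformation of $R$ at $x$, so $g$ selects $x$ there. By $(*)$, $x_j$ is also $j$'s first choice at $R$. This verifies the conditions of $D$ at $R$ for agents 2, 4, 5, 7, and 8, and in case (C) for agent 6.

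Next consider agent 3. If $x_3=C$, then $C\,P_3\,A$ because $g$ is IR. If $x_3=A$, then $C\in U(A,R_3')\subseteq U(A,R_3)$. Her condition holds either way.

It remains to consider agent 6 in case (B). Here $x_6\in\{A,C\}$, and $B\in U(x_6,R_6')\subseteq U(x_6,R_6)$. If $x_6=A$, then $A\,P_6\,C$ because $g$ is IR. If $x_6=C$, then $x_3=A$. Since $C\,P_3\,A$ and $g$ is PE, we then have $C\,P_6\,A$. Either way, agent 6 ranks $B$ first at $R$. Thus $R\in D$, a contradiction.

\medskip\noindent\emph{Step 4: the symmetrization of $f$.}
Consider the following profile $R$.
\begin{center}
\begin{tabular}{ccccc}
$R_1=R_2$ & $R_3$ & $R_4=R_5$ & $R_6$ & $R_7=R_8$\\ \hline
$B$ & $C$ & $C$ & $B$ & $A$\\
$A$ & $A$ & $B$ & $C$ & $C$\\
$C$ & $B$ & $A$ & $A$ & $B$
\end{tabular}
\end{center}
Under $\RTTC$, agent 6 obtains $B$ if she reaches the head of the queue for $C$ while a house of type $B$ remains. Each agent ahead of her in that queue leaves in a cycle with the current head of the queue for $A$. This cycle uses a house of type $B$ unless that head is agent 3. So agent 6 fails to obtain $B$ exactly when she is last among $\{6,7,8\}$ and agent 3 is last among $\{1,2,3\}$. She therefore obtains $B$ with probability $8/9$. By Corollary~\ref{cor:equiv}, the same is true under $\bar g$.

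The profile $(R_{\pi(1)},\dots,R_{\pi(8)})$ lies in $D$ exactly when $\pi(3)=3$ and $\pi(6)=6$, which has probability $1/9$. For these $\pi$, agent 6 receives $C$ under $g^\pi$ by case (B), and receives $B$ under $f^\pi$. For all other $\pi$, we have $f^\pi(R)=g^\pi(R)$. So under $\bar f$, agent 6 obtains $B$ with probability $8/9+1/9=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
For each axiom we give a mechanism that satisfies the other four and differs from $\RTTC$ in some market.

For IR, use random serial dictatorship, ignoring endowments. For PE, let every agent keep her house. For ETE, use any $\TTC_\succ$ in the market of Example~\ref{ex:small}. For BI, use $\bar f$ from Theorem~\ref{thm:counter}.

For MON, let each remaining agent point to \emph{all} remaining owners of her favorite remaining type. Execute a shortest cycle, chosen uniformly at random, and repeat. This mechanism clearly satisfies IR and ETE. It satisfies PE because any type that an agent prefers to her assignment was exhausted before she left, which rules out an improving cycle. It satisfies BI by the argument in the proof of Proposition~\ref{prop:ttc}. At the profile of Example~\ref{ex:small}, it selects $x$ with probability $1$.
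\end{proof}

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AS98}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66, 689--701.

\bibitem[Alcalde-Unzu and Molis(2011)]{AM11}
Alcalde-Unzu, J. and E. Molis (2011). Exchange of indivisible goods and indifferences: The top trading absorbing sets mechanisms. \emph{Games and Economic Behavior} 73, 1--16.

\bibitem[Bade(2020)]{Bade20}
Bade, S. (2020). Random serial dictatorship: The one and only. \emph{Mathematics of Operations Research} 45, 353--368.

\bibitem[Basteck(2025)]{Basteck25}
Basteck, C. (2025). An axiomatization of the random priority rule. arXiv:2506.17997.

\bibitem[Block and Marschak(1960)]{BM60}
Block, H. D. and J. Marschak (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}, 97--132. Stanford University Press.

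\bibitem[Bogomolnaia and Heo(2012)]{BH12}
Bogomolnaia, A. and E. J. Heo (2012). Probabilistic assignment of objects: Characterizing the serial rule. \emph{Journal of Economic Theory} 147, 2072--2082.

\bibitem[Carroll(2014)]{Carroll14}
Carroll, G. (2014). A general equivalence theorem for allocation of indivisible objects. \emph{Journal of Mathematical Economics} 51, 163--177.

\bibitem[Ehlers(2014)]{Ehlers14}
Ehlers, L. (2014). Top trading with fixed tie-breaking in markets with indivisible goods. \emph{Journal of Economic Theory} 151, 64--87.

\bibitem[Falmagne(1978)]{Falmagne78}
Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology} 18, 52--72.

\bibitem[Jaramillo and Manjunath(2012)]{JM12}
Jaramillo, P. and V. Manjunath (2012). The difference indifference makes in strategy-proof allocation of objects. \emph{Journal of Economic Theory} 147, 1913--1946.

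\bibitem[Kawase(2026)]{Kawase26}
Kawase, Y. (2026). Top trading cycles with indifferences under matroid constraints. arXiv:2609.32337.

\bibitem[Klaus(2026)]{Klaus26}
Klaus, B. (2026). On the difficulty of characterizing top trading cycles with identical houses. arXiv:2611.03251.

\bibitem[Knuth(1996)]{Knuth96}
Knuth, D. E. (1996). An exact analysis of stable allocation. \emph{Journal of Algorithms} 20, 431--442.

\bibitem[Ma(1994)]{Ma94}
Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. \emph{International Journal of Game Theory} 23, 75--83.

\bibitem[Pathak and Sethuraman(2011)]{PS11}
Pathak, P. A. and J. Sethuraman (2011). Lotteries in student assignment: An equivalence result. \emph{Theoretical Economics} 6, 1--17.

\bibitem[Pycia and \"Unver(2017)]{PU17}
Pycia, M. and M. U. \"Unver (2017). Incentive compatible allocation and exchange of discrete resources. \emph{Theoretical Economics} 12, 287--329.

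\bibitem[Sandholtz and Tai(2026)]{ST26}
Sandholtz, W. and A. Tai (2026). Shapley-Scarf markets with objective indifferences. arXiv:2503.18144, version of January 2026.

\bibitem[Shapley and Scarf(1974)]{SS74}
Shapley, L. and H. Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1, 23--37.

\bibitem[S\"onmez and \"Unver(2005)]{SU05}
S\"onmez, T. and M. U. \"Unver (2005). House allocation with existing tenants: An equivalence. \emph{Games and Economic Behavior} 52, 153--185.

\bibitem[Takamiya(2001)]{Takamiya01}
Takamiya, K. (2001). Coalition strategy-proofness and monotonicity in Shapley-Scarf housing markets. \emph{Mathematical Social Sciences} 41, 201--213.

\end{thebibliography}

\end{document}
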